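\documentclass[12pt]{amsart}
\usepackage{geometry, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Nar}{\mathtt{Nar}}
\newcommand{\sch}{\mathtt{sch}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}

\title{Schr\"oder flows and the faces of framingtopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

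\begin{document}

\begin{abstract}
Von Bell and Yip identified the face poset of the $\nu$-associahedron with a poset of $\nu$-Schr\"oder paths. We extend their theorem to all framingtopes, the complexes dual to framed triangulations of unit flow polytopes, by means of families of lattice paths which we call Schr\"oder flows. This leads to positive formulas for the face numbers of every framingtope and for the $h^*$-vector of every unit flow polytope, and we prove that both sequences are ultra log-concave. In particular, the Eulerian polynomial of a naturally labeled strongly planar poset is log-concave. We show that real-rootedness fails, which answers a question recorded by Braun and Jal. Finally, we count the linear intervals of every framing lattice, and so prove the conjecture of von Bell and Ceballos that their number in each length is independent of the framing.
\end{abstract}

\maketitle

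\section{Introduction}

The faces of the associahedron are indexed by Schr\"oder paths, and the dimension of a face is the number of diagonal steps in its path. For a lattice path $\nu$, Ceballos, Padrol and Sarmiento~\cite{CPS} constructed the {\em $\nu$-associahedron}, a polyhedral complex whose graph is the Hasse diagram of the $\nu$-Tamari lattice. Von Bell and Yip~\cite[Theorem 4.7]{BY} proved that its face poset is a contraction poset on the Schr\"oder paths lying weakly above $\nu$.

The $\nu$-associahedra are now known to belong to a much larger family. Danilov, Karzanov and Koshevoy~\cite{DKK} associated a triangulation of the unit flow polytope $\calF_G$ to each framing $F$ of an acyclic graph $G$. Von Bell and Ceballos~\cite{BC} showed that its dual graph is the Hasse diagram of a lattice, the {\em framing lattice} $\calL_{G,F}$. Examples include the $\nu$-Tamari lattices~\cite{BGMY}, the alt $\nu$-Tamari and grid-Tamari lattices, and the weak order. The polytopal complex dual to the interior faces of the triangulation is the {\em framingtope} $A_{G,F}$ of Fernandez de Soto Guerrero, Ceballos and von Bell~\cite{FCB}. They described its faces by sets of routes and by pure intervals, and related the face numbers to descents in $\calL_{G,F}$. By work of Gonz\'alez D'Le\'on, Hanusa and Yip~\cite{GHY}, the descent enumerator is the $h^*$-polynomial of $\calF_G$.

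We define a {\em Schr\"oder flow} to be a compatible family of Schr\"oder-type paths, one for each inner vertex of $G$ (see Definition~\ref{def.flow}). The theorem of von Bell and Yip then holds for the whole family.

\medskip
\noindent{\bf Theorem~\ref{thm.main}.}
The face poset of every framingtope $A_{G,F}$ is isomorphic to the contraction poset of Schr\"oder flows. The $i$-dimensional faces correspond to the Schr\"oder flows with $i$ diagonal steps.
\medskip

The underlying bijection is the encoding of cliques by prefixes. It is due to M\'esz\'aros, Morales and Striker~\cite{MMS} for maximal cliques, and was developed in the language of groves in~\cite{BrH, GHY}. We restrict it to interior faces and work out the contraction rule. The principal new results of this article are the enumerative ones that follow.

Let $\bd$ and $\bc$ list the indegrees and outdegrees of the inner vertices, each reduced by one, and let $K_G$ be the Kostant partition function of $G$. Counting Schr\"oder flows, we obtain in {\bf Theorem~\ref{thm.narayana}} and {\bf Corollary~\ref{cor.hstar}} the formula
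$$h_k^*(\calF_G)=\sum_{|\bm|=|\bj|=k}\binom{\bd}{\bm}\binom{\bc}{\bj}K_G(\bm-\bj).$$
The theory of Lorentzian polynomials~\cite{BH} applies to this expression.

\medskip
\noindent{\bf Theorem~\ref{thm.ulc}.}
The $f$-vector of every framingtope and the $h^*$-vector of every unit flow polytope are ultra log-concave of order $\min(|\bc|,|\bd|)$. In particular, they are log-concave and unimodal.
\medskip

To our knowledge, even the unimodality of $h^*(\calF_G)$ was known only for special classes, such as Gorenstein flow polytopes~\cite{BBB, BrC}. It does not follow from the integer decomposition property alone, as Ferroni~\cite{Fer} has shown. For graphs with $\bc=\bd$ we also prove $\gamma$-positivity in {\bf Corollary~\ref{cor.gamma}}. In {\bf Corollary~\ref{cor.planar}} we deduce the log-concave form of Neggers' conjecture for strongly planar posets of any width. Alexandersson and Jal~\cite{AJ} proved it for posets of width two.

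The natural strengthening of Theorem~\ref{thm.ulc} is that $h^*(\calF_G;x)$ has only real roots. Braun and Jal~\cite{BJ} proved this for a family of graphs and recorded the general case as open. We disprove it in {\bf Theorem~\ref{thm.counter}} with a planar example that can be checked by hand.

An interval of a poset is {\em linear} if it is a chain. Ceballos and Chenevi\`ere~\cite{CC} showed that all alt $\nu$-Tamari lattices for a fixed $\nu$ have equally many linear intervals of each length. Von Bell and Ceballos~\cite[Conjecture 1.6.4]{BC} conjectured the same for the framing lattices of a fixed graph. We prove this with an explicit formula.

\medskip
\noindent{\bf Theorem~\ref{thm.linear}.}
For every $k\geq0$, the number of linear intervals of length $k$ in $\calL_{G,F}$ is independent of $F$.
\medskip

The plan of the article is the following. In Section~\ref{sec.flows}, Schr\"oder flows are defined and enumerated. In Section~\ref{sec.cliques}, they are put in bijection with covering cliques, and the deletion of a route is translated into a contraction. The consequences for framingtopes, flow polytopes and posets are drawn in Section~\ref{sec.faces}. Linear intervals are counted in Section~\ref{sec.linear}.

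\section{Schr\"oder flows and Narayana numbers}\label{sec.flows}

A {\em flow graph} $G$ is a finite acyclic directed multigraph with a unique source $s$ and a unique sink $t\neq s$. The other vertices are {\em inner}. A {\em framing} $F$ is a choice of linear orders on the sets $\In(v)$ and $\Out(v)$ of edges entering and leaving each vertex $v$. We write $G^*$ for $G$ with all edges reversed.

Boldface vectors are indexed by the inner vertices, and $\be_v$ is a standard basis vector. We put
$$d_v=|\In(v)|-1,\qquad c_v=|\Out(v)|-1,\qquad |\ba|=\sum_v a_v,\qquad \binom{\bc}{\bj}=\prod_v\binom{c_v}{j_v}.$$
An {\em integer flow with netflow $\ba$} is a map $\varphi:E(G)\to\bbZ_{\geq0}$ which vanishes on $\Out(s)$ and satisfies
$$\sum_{f\in\Out(v)}\varphi(f)-\sum_{e\in\In(v)}\varphi(e)=a_v$$
at each inner vertex $v$. The number of these is $K_G(\ba)$. The total flow into $t$ is $|\ba|$, so when $|\ba|=0$ only edges between inner vertices carry flow.

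\begin{definition}\label{def.flow}
For each inner vertex $v$, let $\pi_v$ be a lattice path with steps $N=(0,1)$, $E=(1,0)$ and $D=(1,1)$ which starts at the origin and ends at height $c_v$. Its {\em points} are the lattice points it visits, and they are grouped into rows and columns. Label the rows of $\pi_v$ from bottom to top by the edges of $\Out(v)$ in framing order. Each edge leaving $s$ is also given a row, consisting of a single point.

The family $\pi=(\pi_v)$ is a {\em Schr\"oder flow} if for each inner vertex $v$, the number of columns of $\pi_v$ equals the total number of points in the rows $e\in\In(v)$. In this case, list those points row by row in framing order, and from left to right within a row. We say that the $i$-th point of the list {\em feeds} the $i$-th column of $\pi_v$.
\end{definition}

\begin{example}\label{ex.oruga}
Let $G$ be the path $s\to u\to v\to t$ with all edges doubled. If $\pi_u$ is $NE$ or $EN$, then $\pi_v$ is one of the five paths ending at $(2,1)$. If $\pi_u=D$, then $\pi_v$ is one of the three paths ending at $(1,1)$. There are $6$, $6$ and $1$ Schr\"oder flows with $0$, $1$ and $2$ diagonal steps, which are the face numbers of a hexagon.
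\end{example}

\begin{example}\label{ex.nu}
Let $\nu=E^{\nu_0}NE^{\nu_1}\cdots NE^{\nu_a}$ end at $(b,a)$. The following graph $G_\nu$ is a variant of the $\nu$-caracol graph of~\cite{BGMY}. Its inner vertices form a path $v_0\to\cdots\to v_a$. Each $v_i$ has one edge to $t$ and $\nu_i$ edges from $s$, and there is one extra edge from $s$ to $v_0$. Number the edges leaving $s$ by $0,\ldots,b$ in the order of their heads. In $\Out(v_i)$ put the edge to $t$ first. In $\In(v_i)$ put the edges from $s$ first, by decreasing number.

A Schr\"oder flow has $\pi_{v_i}=E^{x_i}X_iE^{y_i}$ with $X_i\in\{N,D\}$ for $i<a$, and $\pi_{v_a}=E^{x_a}$. Consider the path $E^{x_0}X_0E^{x_1}\cdots X_{a-1}E^{x_a}$. The conditions of Definition~\ref{def.flow} say that it ends at $(b,a)$, and that $X_i$ ends $y_i\geq0$ units to the left of the corresponding north step of $\nu$. Hence the Schr\"oder flows on $G_\nu$ are the $\nu$-Schr\"oder paths of~\cite{BY}.
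\end{example}

Let $\sch_G(i)$ be the number of Schr\"oder flows with $i$ diagonal steps in total. The next formula shows that it is independent of the framing.

\begin{proposition}\label{prop.sch}
For every flow graph $G$,
$$\sch_G(i)=\sum_{|\bj|=i}\binom{\bc}{\bj}K_G(\bd-\bj).$$
\end{proposition}
\begin{proof}
Let $\varphi(e)$ be the number of $E$ steps in row $e$, so that this row has $\varphi(e)+1$ points. Let $j_v$ be the number of $D$ steps in $\pi_v$. The defining condition at $v$ reads
$$1+j_v+\sum_{f\in\Out(v)}\varphi(f)=\sum_{e\in\In(v)}(\varphi(e)+1),$$
which says that $\varphi$ has netflow $\bd-\bj$. Given $\varphi$ and $\bj$, it remains to choose which $j_v$ of the $c_v$ rising steps of $\pi_v$ are diagonal.
\end{proof}

\begin{definition}
The {\em $G$-Narayana polynomial} $N_G(x)=\sum_k\Nar_G(k)x^k$ is defined by
$$N_G(x+1)=\sum_{i\geq0}\sch_G(i)x^i.$$
\end{definition}

For $G=G_\nu$ this is the $\nu$-Narayana polynomial, by~\cite[Proposition 2.6]{BY}. The definition gives $\Nar_G(k)$ as an alternating sum. The key step of this article is to remove the signs.

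\begin{theorem}\label{thm.narayana}
For every flow graph $G$,
$$\Nar_G(k)=\sum_{|\bm|=|\bj|=k}\binom{\bd}{\bm}\binom{\bc}{\bj}K_G(\bm-\bj).$$
\end{theorem}
\begin{proof}
Work with polynomials in $x$ and in variables $z_v$ for $v\neq s$. For an inner vertex $v$, let $\Delta_v$ be the operator which is linear over the variables other than $z_v$ and satisfies
$$\Delta_v(z_v^n)=h_{n-c_v}\big(z_{\mathrm{head}(f)}:f\in\Out(v)\big).$$
Here $h_m$ is the complete homogeneous symmetric polynomial in $c_v+1$ arguments, and $h_m=0$ for $m<0$. Let $\Delta$ apply all the $\Delta_v$, treating each vertex after its predecessors. For $\ba\geq-\bc$ we have
\begin{equation}\label{eq.delta}
\Delta(z^{\ba+\bc})=K_G(\ba)\,z_t^{|\ba|}.
\end{equation}
Indeed, when $v$ is reached, the exponent of $z_v$ is $a_v+c_v$ plus the flow already sent into $v$. The operator $\Delta_v$ then sums over all ways of distributing this inflow, together with $a_v$, among the edges of $\Out(v)$.

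Comparing coefficients gives $\sum_{i=0}^c\partial_{y_i}h_{n-c}(y_0,\ldots,y_c)=n\,h_{n-1-c}(y_0,\ldots,y_c)$. It follows that each $\Delta_v$ commutes with $\partial=\sum_{u\neq s}\partial_{z_u}$. Therefore $\Delta$ commutes with $\exp(\partial)$, which adds $1$ to every $z_u$. Let
$$g=\prod_v z_v^{d_v}(z_v+x-1)^{c_v},\qquad g^+=\exp(\partial)g=\prod_v(z_v+1)^{d_v}(z_v+x)^{c_v},$$
with products over the inner vertices. By~\eqref{eq.delta} and Proposition~\ref{prop.sch}, the value of $\Delta g$ at $z_t=1$ is $\sum_i\sch_G(i)(x-1)^i$. Hence
\begin{equation}\label{eq.shift}
N_G(x)=(\Delta g)\big|_{z_t=1}=(\Delta g^+)\big|_{z_t=0}.
\end{equation}
Now $g^+=\sum_{\bm,\bj}\binom{\bd}{\bm}\binom{\bc}{\bj}x^{|\bj|}z^{\bm-\bj+\bc}$. By~\eqref{eq.delta}, only the terms with $|\bm|=|\bj|$ survive at $z_t=0$.
\end{proof}

\begin{corollary}\label{cor.gamma}
If $\bc=\bd$, then $N_G(x)=\sum_k\gamma_k\,x^k(1+x)^{|\bd|-2k}$, where
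$$\gamma_k=\sum_{|\bm|=|\bj|=k}\binom{\bd}{\bm}\binom{\bd-\bm}{\bj}K_G(\bm-\bj)\geq0.$$
\end{corollary}
\begin{proof}
Expand $g^+=\prod_v\big(z_v^2+(1+x)z_v+x\big)^{d_v}$ in~\eqref{eq.shift}, choosing $z_v^2$ from $m_v$ factors and $x$ from $j_v$ factors.
\end{proof}

A sequence $a_0,\ldots,a_n$ of nonnegative numbers is {\em ultra log-concave of order $n$} if it has no internal zeros and $a_k/\binom nk$ is log-concave. Let $\calN$ be the linear operator which sends each monomial $y^\alpha$ to $y^\alpha/\alpha!$. We use three facts about Lorentzian polynomials, all due to Br\"and\'en and Huh~\cite{BH}.
\begin{itemize}
\item[(L1)] The form $\sum_ka_kp^{n-k}q^k$ is Lorentzian if and only if $(a_k)$ is ultra log-concave of order $n$ (Example 2.26).
\item[(L2)] The Lorentzian property is preserved by partial derivatives, and by substituting linear forms with nonnegative coefficients for the variables (Theorem 2.10 and Corollary 2.11).
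\item[(L3)] If $\calN(g_1)$ and $\calN(g_2)$ are Lorentzian, then so is $\calN(g_1g_2)$ (Corollary 3.8).
\end{itemize}
The Lorentzian property of Kostant's partition function was discovered by Huh, Matherne, M\'esz\'aros and St.~Dizier~\cite{HMMS}. The use of (L3) below follows Br\"and\'en, Leake and Pak~\cite{BLP}. See~\cite{LM} for related work on totally unimodular polytopes.

\begin{proposition}\label{prop.ulc}
The sequences $\Nar_G(k)$ and $\sch_G(i)$ are ultra log-concave of order $\min(|\bc|,|\bd|)$.
\end{proposition}
\begin{proof}
Passing to $G^*$ exchanges $\bc$ and $\bd$, and $K_{G^*}(-\ba)=K_G(\ba)$ when $|\ba|=0$. Thus $N_{G^*}=N_G$ by Theorem~\ref{thm.narayana}, and it suffices to treat the order $n=|\bd|$. Introduce variables $p_{v,\alpha}$ and $q_{v,\beta}$, and let
$$Z=\prod_{e=(u,v)}\Big(\sum_{i=0}^n z_u^{n-i}z_v^i\Big)\cdot\prod_v\Big(\prod_{\alpha=1}^{d_v}(p_{v,\alpha}+z_v)\prod_{\beta=1}^{c_v}(q_{v,\beta}+z_v)\Big).$$
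The first product is over the edges between inner vertices, and the second is over the inner vertices. The operator $\calN$ fixes each linear factor and sends each edge factor to $(z_u+z_v)^n/n!$. By (L1) and (L3), $\calN(Z)$ is Lorentzian.

Let $o_v$ be the number of edges from $v$ to inner vertices, and let $Y$ be the coefficient of $\prod_vz_v^{no_v+c_v}$ in $Z$. Then $\calN(Y)$ arises from $\calN(Z)$ by differentiating and setting all $z_v=0$, so it is Lorentzian by (L2). Since $Y$ has degree at most one in each variable, $Y=\calN(Y)$.

In expanding $Z$, choose the term $i=\varphi(e)$ from the factor of $e$. At $v$, choose $z_v$ from $m_v$ of the factors $p_{v,\alpha}+z_v$, and choose $q_{v,\beta}$ from $j_v$ of the other factors. This choice contributes to $Y$ exactly when $\varphi$, extended by zero, has netflow $\bm-\bj$. This forces $|\bm|=|\bj|$. Every integer flow with such a netflow occurs, because $G$ is acyclic and so no edge carries more than $|\bm|\leq n$ units.

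Set every $p_{v,\alpha}$ equal to $p$ and every $q_{v,\beta}$ equal to $q$. By Theorem~\ref{thm.narayana}, $Y$ becomes $\sum_k\Nar_G(k)p^{n-k}q^k$. Replacing $q$ by $p+q$ then gives $\sum_i\sch_G(i)p^{n-i}q^i$. Both forms are Lorentzian by (L2), and (L1) completes the proof.
\end{proof}

\begin{remark}
Equality can hold throughout. If $G$ has $n$ inner vertices, each with two edges from $s$, two edges to $t$ and no others, then $|\bc|=|\bd|=n$ and $N_G(x)=(1+x)^n$.
\end{remark}

\section{Covering cliques}\label{sec.cliques}

Fix a framed graph $(G,F)$. A {\em route} is a path from $s$ to $t$. A route $R$ through $v$ has a {\em prefix} $Rv$ from $s$ to $v$ and a {\em suffix} $vR$ from $v$ to $t$. Two suffixes at $v$ are compared by the framing at the first place where they differ, and two prefixes by the framing at the last place where they differ. These are linear orders, and they have the following property.
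\begin{itemize}
\item[$(*)$] If two suffixes at $v$ begin with a path $S$, then so does every suffix between them. If two prefixes at $v$ end with $S$, then so does every prefix between them.
\end{itemize}

\begin{definition}
A route $R$ is {\em clockwise} from $R'$ at $v$ if $Rv<R'v$ and $vR>vR'$. In this case the two routes are {\em incoherent} at $v$. A {\em clique} is a set of routes, no two of which are incoherent at any vertex. It is {\em covering} if every edge lies on one of its routes.
\end{definition}

Thus the routes of a clique through $v$ form a chain in the product of the prefix and suffix orders. The words {\em first}, {\em last} and {\em consecutive} at $v$ refer to this chain. If $R$ is clockwise from $R'$ at $v$, then it is also clockwise from $R'$ at the vertex where $vR$ and $vR'$ separate.

\subsection{The bijection between covering cliques and Schr\"oder flows.}

Let $C$ be a covering clique and let $v$ be an inner vertex. Form a grid whose columns are the prefixes at $v$ of the routes in $C$ and whose rows are the edges of $\Out(v)$, both in increasing order. Mark the position $(P,f)$ if some route of $C$ begins with $Pf$. The marked positions form a chain which meets every column and, as $C$ is covering, every row. They are therefore the points of a path $\pi_v(C)$ with steps $N$, $E$ and $D$.

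\begin{theorem}\label{thm.bijection}
The map $C\mapsto\pi(C)$ is a bijection from covering cliques to Schr\"oder flows. If $\pi(C)$ has $i$ diagonal steps, then $|C|=|E(G)|-|V(G)|+2-i$.
\end{theorem}
\begin{proof}
The points in row $e$ correspond, in increasing order, to the initial segments of routes of $C$ which end with $e$. This includes the case $e\in\Out(s)$. Hence $\pi(C)$ is a Schr\"oder flow, and the point $(P,f)$ feeds the column $Pf$.

Conversely, let $\pi$ be a Schr\"oder flow. We label its points recursively by paths from $s$. The point in a row $e\in\Out(s)$ has label $e$. A point in row $f$ whose column is fed by a point labeled $P$ has label $Pf$. By induction, the labels feeding the columns of each $\pi_v$ strictly increase from left to right.

Let $C$ be the set of labels in the rows of $\In(t)$. No column is empty, so the labels are precisely the nonempty initial segments of the routes in $C$. No row is empty, so every edge is used. If two routes of $C$ were incoherent, they would be incoherent at a vertex $w$ where they separate. Then one point of $\pi_w$ would be strictly northwest of another, which is impossible. So $C$ is a covering clique, and the two constructions are mutually inverse.

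If $\pi_v$ has $j_v$ diagonal steps, then its number of points exceeds its number of columns by $c_v-j_v$. Summing over $v$ gives $|C|=|\Out(s)|+|\bc|-i$, and $|\Out(s)|+|\bc|=|E(G)|-|V(G)|+2$.
\end{proof}

\subsection{The posets of covering cliques and Schr\"oder flows.}

A {\em peak} is the point between the steps of a consecutive pair $NE$, and a {\em valley} is the point between the steps of a consecutive pair $EN$.

\begin{definition}
Let $p_0,\ldots,p_l$ be points of a Schr\"oder flow $\pi$, with $l\geq0$, such that
\begin{itemize}
\item[1.] $p_0$ is a peak or a valley;
\item[2.] for $i\geq1$, the point $p_i$ is an endpoint of an $E$ step and is the only point in the column fed by $p_{i-1}$; and
\item[3.] $p_l$ lies in a row of $\In(t)$.
\end{itemize}
The {\em contraction} of $\pi$ at $p_0$ replaces the two steps at $p_0$ by a $D$ step, and deletes one $E$ step at each of $p_1,\ldots,p_l$. The {\em contraction poset} is the order on Schr\"oder flows generated by the relations $\pi\prec\pi'$, where $\pi'$ is a contraction of $\pi$.
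\end{definition}

\begin{theorem}\label{thm.posets}
The map $C\mapsto\pi(C)$ is an isomorphism from the covering cliques, ordered by reverse inclusion, to the contraction poset.
\end{theorem}
\begin{proof}
A clique which contains a covering clique is covering, so each cover relation removes a single route. Let $R\in C$, and let $q_0,\ldots,q_m$ be the points labeled by the initial segments of $R$. Let $i$ be least such that no other route of $C$ begins with the label of $q_i$. Removing $R$ deletes exactly the points $q_i,\ldots,q_m$ and the columns which they feed. Thus $C\setminus\{R\}$ is covering if and only if none of these points is alone in its row. Equivalently, $i\geq1$ and each of them is an endpoint of an $E$ step.

Suppose this holds. By the choice of $i$, the column of $q_i$ contains another point, whereas $q_{i+1},\ldots,q_m$ are alone in their columns. Hence $q_i$ is a peak or a valley, and its deletion creates a $D$ step. Deleting a later point together with its column removes an $E$ step. So $\pi(C\setminus\{R\})$ is the contraction of $\pi(C)$ at $q_i$.

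Conversely, given $p_0,\ldots,p_l$ as in the definition, let $R$ be the label of $p_l$. Conditions 1 and 2 show that $(q_i,\ldots,q_m)=(p_0,\ldots,p_l)$. Thus every contraction arises in this way.
\end{proof}

\section{The face poset of the framingtope}\label{sec.faces}

The {\em unit flow polytope} $\calF_G$ consists of the nonnegative real flows of size one from $s$ to $t$. Its vertices are the routes, and its dimension is $\delta=|E(G)|-|V(G)|+1$. By~\cite{DKK}, the cliques of $(G,F)$ are the simplices of a regular unimodular triangulation of $\calF_G$. By~\cite[Theorems 3.1 and 3.2]{FCB}, the interior simplices are the covering cliques, and under reverse inclusion they form the poset of nonempty faces of a polytopal complex, the {\em framingtope} $A_{G,F}$. The face dual to $C$ has dimension $\delta+1-|C|$.

\begin{theorem}\label{thm.main}
For every framed graph $(G,F)$, the face poset of $A_{G,F}$ is isomorphic to the contraction poset of Schr\"oder flows. The $i$-dimensional faces correspond to the Schr\"oder flows with $i$ diagonal steps, and their number is
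$$\sum_{|\bj|=i}\binom{\bc}{\bj}K_G(\bd-\bj).$$
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm.bijection} and~\ref{thm.posets} with Proposition~\ref{prop.sch}.
\end{proof}

\begin{remark}
We recover the theorem of von Bell and Yip from Example~\ref{ex.nu}. The route of $G_\nu$ which starts with edge number $x$ and goes to $t$ from $v_y$ corresponds to the lattice point $(x,y)$ weakly above $\nu$. Two routes are incoherent exactly when they can be written as $(x,y)$ and $(x',y')$ with $x<x'$, $y<y'$ and $(x',y)$ weakly above $\nu$. This is $\nu$-incompatibility. A covering clique contains the root $(0,a)$, since otherwise its highest point $(0,y)$ in the first column would be incoherent with any route of the clique using $v_y\to v_{y+1}$. So the covering cliques are the $\nu$-Schr\"oder trees of~\cite{BY}. Row $i$ of the tree has $x_i+1$ nodes, and $X_i=N$ exactly when its leftmost node has a node above it. Thus our bijection specializes to the left-flushing map of~\cite{BY}.
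\end{remark}

\begin{remark}
For $i=0$ the count in Theorem~\ref{thm.main} is the volume formula of Postnikov and Stanley. For general $i$ it is closely related to the Lidskii formulas of Baldoni and Vergne~\cite{BV}, and to the enumeration of left-degree sequences by M\'esz\'aros and St.~Dizier~\cite{MS}.
\end{remark}

The $h^*$-polynomial is defined by $\sum_{n\geq0}|n\calF_G\cap\bbZ^{E(G)}|\,x^n=h^*(\calF_G;x)/(1-x)^{\delta+1}$. If $L^\circ(n)$ counts the lattice points in the relative interior of $n\calF_G$, then Ehrhart reciprocity states that
\begin{equation}\label{eq.rec}
\sum_{n\geq1}L^\circ(n)x^n=\frac{x^{\delta+1}h^*(\calF_G;1/x)}{(1-x)^{\delta+1}}.
\end{equation}

\begin{corollary}\label{cor.hstar}
For every flow graph $G$, we have $h^*(\calF_G;x)=N_G(x)$.
\end{corollary}
\begin{proof}
The relative interior of $\calF_G$ is partitioned by the relative interiors of the interior simplices, which are unimodular. By Theorem~\ref{thm.bijection}, the left side of~\eqref{eq.rec} is $\sum_i\sch_G(i)\big(x/(1-x)\big)^{\delta+1-i}$. Hence $h^*(\calF_G;1/x)=\sum_i\sch_G(i)(1/x-1)^i=N_G(1/x)$.
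\end{proof}

Together with Theorem~\ref{thm.main} and Proposition~\ref{prop.ulc}, this proves the next result.

\begin{theorem}\label{thm.ulc}
For every framed graph $(G,F)$, the $f$-vector $(f_0,f_1,\ldots)$ of $A_{G,F}$ and the $h^*$-vector of $\calF_G$ are ultra log-concave of order $\min(|\bc|,|\bd|)$. \qed
\end{theorem}

A finite poset $P$ is {\em strongly planar} if, after a minimum and a maximum are adjoined, its Hasse diagram has an upward drawing without crossings. The cell posets of skew shapes are examples. Let $W_P(x)$ count the linear extensions of $P$ by descents with respect to a natural labeling.

\begin{corollary}\label{cor.planar}
If $P$ is strongly planar, then the coefficients of $W_P(x)$ are log-concave and unimodal.
\end{corollary}
\begin{proof}
The polynomial $W_P(x)$ is the $h^*$-polynomial of the order polytope of $P$~\cite{Sta}. For strongly planar $P$, this polytope is integrally equivalent to a unit flow polytope~\cite{MMS}.
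\end{proof}

A real-rooted polynomial with nonnegative coefficients is ultra log-concave of order equal to its degree. We now show that Theorem~\ref{thm.ulc} cannot be strengthened to either of these properties.

\begin{theorem}\label{thm.counter}
For every $\varepsilon>0$ there is a planar flow graph $G$ for which the polynomial $h^*(\calF_G;x)=\sum_kh^*_kx^k$, of degree $r$, satisfies
$$(h^*_{r-1})^2<(1+\varepsilon)\,h^*_r\,h^*_{r-2}.$$
In particular, neither $h^*(\calF_G;x)$ nor the $f$-polynomial of $A_{G,F}$ need be real-rooted.
\end{theorem}
\begin{proof}
Let $q\geq10$ be an integer, and put $H=q^2$ and $M=q^3$. Start with vertices $s,u,v,t$. Add one edge $u\to v$, as well as $H$ parallel edges $s\to v$ and $H$ parallel edges $u\to t$. Join $s$ to $u$ by a path of length $M$ with all edges doubled, and join $v$ to $t$ in the same way. Then $\delta=2M+2H$.

The interior lattice points of $n\calF_G$ are the flows of size $n$ with positive integer values. Suppose such a flow carries $H+\alpha$ units on the edges $s\to v$, $H+\beta$ units on the edges $u\to t$, and $1+\gamma$ units on $u\to v$. Its size is $2H+1+\alpha+\beta+\gamma$. Therefore $L^\circ(n)=0$ for $1\leq n\leq2H$, and $I_i=L^\circ(2H+1+i)$ is given by
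$$I_i=\sum_{\alpha+\beta+\gamma=i}\binom{H-1+\alpha}{\alpha}\binom{H-1+\beta}{\beta}(H+\alpha+\gamma)^M(H+\beta+\gamma)^M.$$
Put $\lambda=(1+1/H)^M\geq2^q$ and $\theta=1+2H/\lambda$. Then $I_0=H^{2M}$ and $I_1=\theta\lambda^2I_0$. Keeping only the term $\gamma=2$ and using Bernoulli's inequality, we get
$$I_2\geq(H+2)^{2M}=\lambda^4I_0\Big(1-\frac1{(H+1)^2}\Big)^{2M}\geq\lambda^4I_0\Big(1-\frac2q\Big).$$

By~\eqref{eq.rec}, $\sum_ih^*_{r-i}x^i=(1-x)^{\delta+1}\sum_iI_ix^i$. Hence $h^*_r=I_0$, $0\leq h^*_{r-1}\leq I_1$, and $h^*_{r-2}\geq I_2-(\delta+1)I_1$. It follows that
$$\frac{(h^*_{r-1})^2}{h^*_rh^*_{r-2}}\leq\frac{\theta^2}{1-2/q-(\delta+1)\theta/\lambda^2}$$
whenever the denominator on the right is positive. The numerator and the denominator on the right both tend to $1$ as $q\to\infty$, which proves the first claim.

Already for $q=10$ we have $\lambda\geq1024$, $\theta<1.2$ and $\delta+1=2201$, so the ratio is less than $1.44/0.79<2$. The sum of the squares of the roots is $\big((h^*_{r-1})^2-2h^*_rh^*_{r-2}\big)/(h^*_r)^2$, which is then negative. So some root is not real. The same holds for the $f$-polynomial, which is $h^*(\calF_G;x+1)$.
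\end{proof}

\begin{remark}
Let $P$ consist of a chain $y_1<\cdots<y_{2H}$, together with $M$ further elements covered by $y_{H+1}$ and $M$ further elements covering $y_H$. Then $I_i$ counts the strict order-preserving maps from $P$ to a chain of size $2H+i$, so $W_P(x)$ is the polynomial above. Thus the real-rootedness conjecture of Neggers and Stanley, first disproved by Br\"and\'en~\cite{Bra} and Stembridge~\cite{Ste}, fails for a naturally labeled strongly planar poset whose Hasse diagram is a tree. Our methods do not decide log-concavity for arbitrary posets, or for flow polytopes with arbitrary netflow.
\end{remark}

\section{Linear intervals in framing lattices}\label{sec.linear}

The elements of the framing lattice $\calL_{G,F}$ are the maximal cliques. These are covering, and they all have size $\delta+1$. The cover relations are $C\prec C'$, where $C'$ is obtained from $C$ by exchanging a route $R$ for a route $R'$, and $R$ is clockwise from $R'$ at some vertex. We need two results of von Bell and Ceballos~\cite{BC}, which are restated in~\cite[Sections 2 and 4]{BeC}.

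\begin{proposition}[\cite{BC}]\label{prop.BC}
\begin{itemize}
\item[(a)] In a cover relation as above, the vertices at which $R$ and $R'$ are incoherent form a single maximal common subpath. If $w$ lies on it, then the routes $(Rw)(wR')$ and $(R'w)(wR)$ belong to $C\cap C'$.
\item[(b)] We have $X\leq Y$ in $\calL_{G,F}$ if and only if no route of $Y$ is clockwise from a route of $X$.
\end{itemize}
\end{proposition}

Reversing all edges of $G$ and all orders of $F$ preserves the clockwise relation, and hence the lattice. We call this symmetry {\em reversal}.

\begin{lemma}\label{lem.exchange}
Let $PQ$ and $P'Q'$ be routes of a clique $C$ which are consecutive at $w$, with prefixes $P<P'$ and suffixes $Q<Q'$. Then $C\cup\{P'Q\}$ is a clique. In particular, routes of a maximal clique which are consecutive at $w$ share their prefix or their suffix.
\end{lemma}
\begin{proof}
Suppose that $S\in C$ is incoherent with $R=P'Q$ at $v$. By reversal we may assume that $v$ lies on $P'$. The route $P'Q'$ is coherent with $S$, and at $v$ it has the same prefix as $R$ and a larger suffix. This forces $Sv<Rv$ and $vR<vS\leq v(P'Q')$. By $(*)$, the route $S$ follows $P'$ from $v$ to $w$, and so $Sw<P'$ and $wS>Q$. Then $S$ lies strictly between $PQ$ and $P'Q'$ at $w$, a contradiction.
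\end{proof}

\subsection{Rotations at a corner.}

An {\em out-corner} at an inner vertex $w$ is a pair $b=(f,f^+)$ of consecutive edges $f<f^+$ of $\Out(w)$. {\em In-corners} are defined in the same way from $\In(w)$. In a maximal clique $C$, the last route through $f$ and the first route through $f^+$ are consecutive at $w$. By Lemma~\ref{lem.exchange} they have a common prefix, which we denote by $P_b(C)$.

\begin{definition}\label{def.rot}
Write these two routes as $P_0Q$ and $P_0Q'$. If there is a second route through $f^+$ and it has the form $P_1Q'$, then the {\em rotation} of $C$ at $b$ is
$$\rho_bC=\big(C\setminus\{P_0Q'\}\big)\cup\{P_1Q\}.$$
\end{definition}

The prefixes $P_b(C)$ are the cubical coordinates of Berggren and Chenevi\`ere~\cite{BeC}, to whom parts (b) and (c) of the next lemma are due. We include the short proof.

\begin{lemma}\label{lem.coords}
\begin{itemize}
\item[(a)] The cover relations of $\calL_{G,F}$ are the relations $C\prec\rho_bC$.
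\item[(b)] We have $X\leq Y$ if and only if $P_b(X)\leq P_b(Y)$ for every out-corner $b$.
\item[(c)] A rotation at $b$ raises $P_b$ from $P_0$ to $P_1$, and fixes $P_{b'}$ for all $b'\neq b$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Lemma~\ref{lem.exchange}, applied to $C\setminus\{P_0Q'\}$, shows that $\rho_bC$ is a clique. It has the size of $C$, so it is maximal and covers $C$. Conversely, given a cover relation $C\prec C'$, write $R=P_0Q'$ and $R'=P_1Q$, splitting at the last vertex $w$ of the subpath in Proposition~\ref{prop.BC}(a). Then $P_0Q$ and $P_1Q'$ are in $C$. A route of $C\cap C'$ through $w$ is comparable at $w$ with both $R$ and $R'$, so it is weakly below $P_0Q$ or weakly above $P_1Q'$. Hence $P_0Q$, $P_0Q'$, $P_1Q'$ are consecutive in $C$. Since $C$ is covering, the first edges of $Q$ and $Q'$ form an out-corner $b$, and $C'=\rho_bC$.

(b) If $P_b(Y)<P_b(X)$, then the first route of $Y$ through $f^+$ is clockwise from the last route of $X$ through $f$. Conversely, let $S'\in Y$ be clockwise from $S\in X$. We may assume this happens at a vertex $w$ where they separate. Let $b$ be the out-corner at $w$ whose smaller edge lies on $S$. Then $P_b(Y)\leq S'w<Sw\leq P_b(X)$. Now apply Proposition~\ref{prop.BC}(b).

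(c) The first claim is clear. If $P_{b'}$ changes, then as in (b), a route of $C$ and a route of $\rho_bC$ are incoherent at the vertex of $b'$ and leave it along the two edges of $b'$. They must be $P_0Q'$ and $P_1Q$, so $b'=b$ by Proposition~\ref{prop.BC}(a).
\end{proof}

A rotation at $b$ removes the first route through $f^+$ and adds no route through $f^+$. Thus $\rho_b^kC$ is defined exactly when $C$ has at least $k+1$ routes through $f^+$ and the first $k+1$ have the form $P_0Q',\ldots,P_kQ'$. In that case
\begin{equation}\label{eq.iterate}
\rho_b^kC=\big(C\setminus\{P_0Q',\ldots,P_{k-1}Q'\}\big)\cup\{P_1Q,\ldots,P_kQ\}.
\end{equation}

\begin{proposition}\label{prop.count}
Let $b=(f,f^+)$ be an out-corner at $w$, and let $k\geq1$. The number of maximal cliques $C$ for which $\rho_b^kC$ is defined is $K_G(\bd-k\be_w)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm.bijection}, maximal cliques correspond to Schr\"oder flows without diagonal steps. As in Proposition~\ref{prop.sch}, these correspond to integer flows $\varphi$ with netflow $\bd$. Let $p_0$ be the first point in row $f^+$. Let $p_i$ be the lowest point in the column fed by $p_{i-1}$, and continue until a row of $\In(t)$ is reached. The rows of these points form a path $Q'(\varphi)$ from $w$ to $t$, which is the suffix of the first route through $f^+$.

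The routes with this suffix form an initial segment of the routes through $f^+$. So $\rho_b^kC$ is defined if and only if there are at least $k+1$ of them. We claim that this holds if and only if every $p_i$ is followed by $k$ east steps. If there are $k+1$ such routes, then their initial segments label $k+1$ points in the row of $p_i$, all weakly to the right of $p_i$. Conversely, suppose every $p_i$ is followed by $k$ east steps. For $0\leq j\leq k$, the $j$-th point after $p_{i-1}$ then feeds the column of the $j$-th point after $p_i$. This produces $k+1$ such routes, and proves the claim.

For such a flow $\varphi$, subtracting $k$ along $Q'(\varphi)$ gives an integer flow with netflow $\bd-k\be_w$. Now any integer flow $\psi$ with that netflow determines paths $\pi_v$ which satisfy the condition of Definition~\ref{def.flow} at every $v\neq w$. So the points $p_i$ and the path $Q'(\psi)$ are still defined. Subtracting or adding $k$ along this path deletes or inserts $k$ east steps directly after each $p_i$. This changes neither the part of its lattice path before $p_i$ nor the position of the column fed by $p_i$. Hence $Q'$ is unchanged, and the two operations are inverse bijections.
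\end{proof}

\subsection{The two kinds of linear intervals.}

We call $b$ the {\em out-label} of the cover relation $C\prec\rho_bC$. Its {\em in-label} is the pair of edges at which $P_0$ and $P_1$ last differ. These are the edges by which $R$ and $R'$ enter the subpath in Proposition~\ref{prop.BC}(a). Reversal exchanges the two labels, so the in-label is an in-corner.

\begin{lemma}\label{lem.obstruction}
Let $C'=\rho_b^kC$ be as in~\eqref{eq.iterate}, with $k\geq1$, and let $C''=\rho_{b'}C'$ with $b'\neq b$. If $[C,C'']$ is linear, then the route removed from $C'$ by $\rho_{b'}$ is $P_0Q$.
\end{lemma}
\begin{proof}
Let $b'=(g,g^+)$. Let $S_0=T_0U$ and $S_1=T_1U$ be the first two routes of $C'$ through $g^+$, split at the tail of $g^+$. Then $\rho_{b'}$ removes $S_0$, which is the only route of $C'$ beginning with $T_0g^+$. Suppose that $S_0\neq P_0Q$.

We first show that exactly one route of $C$ begins with $T_0g^+$. There is at least one, since $P_{b'}(C)=P_{b'}(C')=T_0$. Suppose there are two. One of them is not in $C'$, so it is $P_iQ'$ for some $i<k$. No route of $C'$ begins with $P_if^+$, so $T_0g^+$ is an initial segment of $P_i$. Then $P_iQ\in C'$ begins with $T_0g^+$, and hence $P_iQ=S_0$. This determines $i$, so the other of the two routes lies in $C'$ and equals $S_0$. Thus $P_iQ\in C$, which forces $i=0$, a contradiction.

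Next we show that some route of $C$ begins with $T_1g^+$. Otherwise $S_1=P_iQ$ for some $1\leq i\leq k$, and $T_1g^+$ is not an initial segment of $P_i$, because $P_iQ'\in C$. So $g^+$ lies on $Q$, and $P_0Q,\ldots,P_iQ$ is an increasing sequence of routes of $C'$ through $g^+$. Since $S_1$ is the second route through $g^+$, we get $i=1$ and $S_0=P_0Q$, again a contradiction.

It follows that the first two routes of $C$ through $g^+$ have prefixes $T_0$ and $T$ with $T_0<T\leq T_1$. They share their suffix by Lemma~\ref{lem.exchange}, so $\rho_{b'}C$ is defined. By Lemma~\ref{lem.coords}, $\rho_{b'}C\leq C''$. The interval $[C,C'']$ then contains two distinct covers $\rho_bC$ and $\rho_{b'}C$ of $C$, so it is not linear.
\end{proof}

The next result extends the division into left and right intervals in~\cite{CC}.

\begin{proposition}\label{prop.kinds}
A saturated chain $C_0\prec\cdots\prec C_k$ with $k\geq2$ is an interval of $\calL_{G,F}$ if and only if all of its out-labels agree or all of its in-labels agree. These two cases are mutually exclusive.
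\end{proposition}
\begin{proof}
If all out-labels equal $b$, then $C_0$ and $C_k$ differ only in the coordinate $P_b$. By Lemma~\ref{lem.coords}, every saturated chain between them consists of rotations at $b$, so the given chain is the whole interval. Its first in-label is the pair where $P_0$ and $P_1$ last differ, and its second is the pair where $P_1$ and $P_2$ last differ. These are distinct, because $P_1$ uses the larger edge of the first and the smaller edge of the second. By reversal, a chain with constant in-label is also an interval.

Now suppose the chain is an interval, and let $a_i$ and $b_i$ be the in-label and out-label of $C_{i-1}\prec C_i$. We claim that
\begin{equation}\label{eq.persist}
b_i=b_{i+1}\quad\text{implies}\quad b_{i+1}=b_{i+2}.
\end{equation}
Otherwise, write $C_{i+1}=\rho_{b_i}^2C_{i-1}$ as in~\eqref{eq.iterate}. Lemma~\ref{lem.obstruction}, applied to $[C_{i-1},C_{i+2}]$, shows that the route removed from $C_{i+1}$ is $P_0Q$. Applied to $[C_i,C_{i+2}]$, it shows that this route is $P_1Q$. This contradiction proves~\eqref{eq.persist}. By reversal, the same implication holds for in-labels.

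It remains to show that $b_1\neq b_2$ implies $a_1=a_2$. Write $C_1=\rho_{b_1}C_0$ as in Definition~\ref{def.rot}. Let $S_0$ and $S_1$ be the first two routes of $C_1$ through the larger edge of $b_2$, so that $a_2$ is the pair of edges at which they last differ. Lemma~\ref{lem.obstruction} gives $S_0=P_0Q$. By $(*)$, two routes which are consecutive at some vertex and share their suffix there are also consecutive at $t$. This applies in $C_1$ to the pair $S_0,S_1$ and to the pair $P_0Q,P_1Q$. Hence $S_1=P_1Q$, and $a_2=a_1$.
\end{proof}

\begin{theorem}\label{thm.linear}
The framing lattice $\calL_{G,F}$ has $K_G(\bd)$ elements and $\sum_wc_wK_G(\bd-\be_w)$ cover relations. For $k\geq2$, its number of linear intervals of length $k$ is
$$\sum_w\Big(c_w\,K_G(\bd-k\be_w)+d_w\,K_{G^*}(\bc-k\be_w)\Big),$$
where the sums are over the inner vertices. None of these numbers depends on $F$.
\end{theorem}
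\begin{proof}
The elements are counted by Theorem~\ref{thm.main}. There are $c_w$ out-corners at $w$, so by Proposition~\ref{prop.count} there are $\sum_wc_wK_G(\bd-k\be_w)$ saturated chains of length $k\geq1$ with constant out-label. For $k=1$ these are the cover relations. By reversal there are $\sum_wd_wK_{G^*}(\bc-k\be_w)$ saturated chains of length $k$ with constant in-label. The result now follows from Proposition~\ref{prop.kinds}.
\end{proof}

\begin{example}
Let $G$ be the path of length four with all edges doubled, so that $\bc=\bd=(1,1,1)$ and $G^*\cong G$. One of its framing lattices is the weak order on $\mathfrak S_4$. We have $K_G(-1,1,1)=0$, $K_G(1,-1,1)=4$ and $K_G(1,1,-1)=12$. Hence every framing lattice of $G$ has $2(4+12)=32$ linear intervals of length two.
\end{example}

\begin{thebibliography}{99}

\bibitem{AJ} P.~Alexandersson and A.~Jal. Rook matroids and log-concavity of $P$-Eulerian polynomials. Preprint, 2024.

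\bibitem{BV} W.~Baldoni and M.~Vergne. Kostant partitions functions and flow polytopes. {\em Transform. Groups}, 13:447--469, 2008.

\bibitem{BBB} M.~von Bell, B.~Braun, K.~Bruegge, D.~Hanely, Z.~Peterson, K.~Serhiyenko, and M.~Yip. Triangulations of flow polytopes, ample framings, and gentle algebras. arXiv:2203.01896.

\bibitem{BC} M.~von Bell and C.~Ceballos. Framing lattices and flow polytopes. arXiv:2512.20575.

\bibitem{BGMY} M.~von Bell, R.~S. Gonz\'alez D'Le\'on, F.~A. Mayorga Cetina, and M.~Yip. A unifying framework for the $\nu$-Tamari lattice and principal order ideals in Young's lattice. arXiv:2101.10425.

\bibitem{BY} M.~von Bell and M.~Yip. Schr\"oder combinatorics and $\nu$-associahedra. {\em European J. Combin.}, 98, 2021. Numbering follows the arXiv version of June 2020.

\bibitem{BeC} J.~Berggren and C.~Chenevi\`ere. Extended abstract: Canonical join complex and cubical coordinates for all framing lattices. arXiv:2605.15319.

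\bibitem{Bra} P.~Br\"and\'en. Counterexamples to the Neggers--Stanley conjecture. {\em Electron. Res. Announc. Amer. Math. Soc.}, 10:155--158, 2004.

\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. {\em Ann. of Math. (2)}, 192:821--891, 2020.

\bibitem{BLP} P.~Br\"and\'en, J.~Leake, and I.~Pak. Lower bounds for contingency tables via Lorentzian polynomials. {\em Israel J. Math.}, 253:43--90, 2023.

\bibitem{BrC} B.~Braun and A.~Cornejo. Equatorial flow triangulations of Gorenstein flow polytopes. {\em Electron. J. Combin.}, 32(4), Paper 4.22, 2025.

\bibitem{BJ} B.~Braun and A.~Jal. Order polytopes of generalized snake posets are $h^*$-real-rooted. arXiv:2607.00922.

\bibitem{BrH} R.~Brunner and C.~R.~H. Hanusa. A triangulation of the flow polytope of the zigzag graph. arXiv:2406.20048.

\bibitem{CC} C.~Ceballos and C.~Chenevi\`ere. On linear intervals in the alt $\nu$-Tamari lattices. {\em Comb. Theory}, 4, 2024.

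\bibitem{CPS} C.~Ceballos, A.~Padrol, and C.~Sarmiento. Geometry of $\nu$-Tamari lattices in types $A$ and $B$. {\em Trans. Amer. Math. Soc.}, 371:2575--2622, 2019.

\bibitem{DKK} V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy. Coherent fans in the space of flows in framed graphs. In {\em Proceedings of FPSAC 2012}.

\bibitem{FCB} S.~A. Fernandez de Soto Guerrero, C.~Ceballos, and M.~von Bell. Framingtopes. arXiv:2609.20656.

\bibitem{Fer} L.~Ferroni. Unimodality shenanigans in Ehrhart theory. arXiv:2609.10513.

\bibitem{GHY} R.~S. Gonz\'alez D'Le\'on, C.~R.~H. Hanusa, and M.~Yip. Permutation flows I: Triangulations of flow polytopes (research announcement). arXiv:2512.04078.

\bibitem{HMMS} J.~Huh, J.~P. Matherne, K.~M\'esz\'aros, and A.~St.~Dizier. Logarithmic concavity of Schur and related polynomials. {\em Trans. Amer. Math. Soc.}, 375:4411--4427, 2022.

\bibitem{LM} J.~Leake and M.~Mohammadi Yekta. Log-concavity and approximate counting for totally unimodular polytopes. arXiv:2609.39917.

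\bibitem{MMS} K.~M\'esz\'aros, A.~H. Morales, and J.~Striker. On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope. {\em Discrete Comput. Geom.}, 62:128--163, 2019.

\bibitem{MS} K.~M\'esz\'aros and A.~St.~Dizier. From generalized permutahedra to Grothendieck polynomials via flow polytopes. arXiv:1705.02418.

\bibitem{Sta} R.~P. Stanley. Two poset polytopes. {\em Discrete Comput. Geom.}, 1:9--23, 1986.

\bibitem{Ste} J.~R. Stembridge. Counterexamples to the poset conjectures of Neggers and Stanley. {\em Trans. Amer. Math. Soc.}, 359:1115--1128, 2007.

\end{thebibliography}

\end{document}
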